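\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\scy}{\mathsf{sc}}
\newcommand{\pmt}{\mathsf{pm}}
\newcommand{\cf}{\mathsf{cf}}
\newcommand{\pg}{\mathsf{pg}}
\newcommand{\E}{\mathbb{E}}

\title{Counting Plane Graphs in Arbitrary Drawings:\\ Spanning Cycles, Perfect Matchings, and Edge Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the number of crossing-free spanning cycles in a drawing of $K_N$ whose edges may be arbitrary curves. There are always fewer than $53.4^N$ such cycles. There are fewer than $35.4^N$ if edges with a common endpoint do not cross, as in every simple drawing. The best earlier bound that we know to apply to curves is $4096^N$, and our second bound is smaller even than the published bound $O(49.585^N)$ for straight edges. For straight edges the method gives $O(25.4^N)$. We obtain similar bounds for perfect matchings and forests. The main tool is a differential inequality that turns a bound on a weighted count of crossing-free graphs into a bound at every smaller edge weight.
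\end{abstract}

\section{Introduction}

The complete graph $K_N$ has $(N-1)!/2$ spanning cycles, but once it is drawn in the plane almost all of them cross themselves. Newborn and Moser \cite{NM80} asked how many can be free of crossings. The question has two versions, one for curved edges and one for straight edges (see \cite{Hay87}). The straight version has seen steady progress, mostly through bounds on the number of triangulations of a point set. That route is closed for curves, since a drawing need not contain any triangulation. In this paper we give a method that handles both versions.

A \emph{drawing} $D$ represents the vertices of a simple graph by distinct points of the plane, and each edge by a Jordan arc that joins its endpoints and avoids the other vertices. Any two edges have finitely many points in common. They \emph{cross} if one of these points is not a common endpoint. The graph need not be complete, and $N$ always denotes its number of vertices. A drawing is \emph{star-simple} if no two edges with a common endpoint cross; other pairs may cross any number of times. Simple (or ``good'') drawings are star-simple, and so is the straight-edge drawing of $K_N$ on a point set with no three points collinear. We write $\scy(D)$, $\pmt(D)$, $\cf(D)$, and $\pg(D)$ for the numbers of crossing-free spanning cycles, perfect matchings, forests, and arbitrary subgraphs of $D$.

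Ajtai, Chv\'atal, Newborn, and Szemer\'edi \cite{ACNS82} proved that $\pg(D)<10^{13N}$, in the paper that introduced the crossing lemma. The later improvements that we know of are all stated for straight edges. One of them, the bound $4096^N$ of Sharir and Sheffer \cite{SS13}, uses almost no geometry, as its authors point out, and its proof carries over to curves. We know of no smaller earlier bound for curves, even for spanning cycles in simple drawings.

For straight edges, the work in \cite{SW06,BKKSS07,DSST13} was followed by the bound $O(54.543^N)$ of Sharir, Sheffer, and Welzl \cite{SSW13}. They used Kasteleyn's technique to compare spanning cycles with triangulations. A recent improvement for triangulations, by Gabrielsson, Sheffer, and Sober\'on \cite{GSS}, lowers this bound to $O(49.585^N)$. In the other direction, Garc\'ia, Noy, and Tejel \cite{GNT00} found point sets with $\Omega(4.64^N)$ crossing-free spanning cycles.

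Our main result is that bounds of the same quality hold with no assumption on the shape of the edges.

\begin{theorem}\label{th:main}
Let $D$ be a drawing with $N\ge3$ vertices. Then $\scy(D)<53.4^N$. If $D$ is star-simple, then $\scy(D)<35.4^N$.
\end{theorem}

Table~\ref{tab} lists all the bounds that we prove. The first two columns are self-contained, apart from the Hanani--Tutte theorem and Euler's formula. The third column also uses the bound $O(162.23^N)$ of \cite{GSS} on the number of plane graphs of a point set. It is an instance of a general fact: if the drawings in a class of star-simple drawings, closed under vertex deletion, have $O(C^N)$ crossing-free subgraphs, with $C\ge65$, then they have $O\big((0.981\ln^2C)^N\big)$ crossing-free spanning cycles.

\begin{table}[h]
\centering
\begin{tabular}{l|ccc|c}
 & any drawing & star-simple & straight edges & straight edges, earlier\\ \hline
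spanning cycles & $53.4$ & $35.4$ & $25.4$ & $49.585$ \cite{GSS}\\
perfect matchings & $11$ & $8.93$ & $7.57$ & $10.05$ \cite{SW06}\\
forests & $138$ & $92.6$ & $65.5$ & $145.948$ \cite{GSS}\\
all subgraphs & $2510$ & $445$ & -- & $162.23$ \cite{GSS}
\end{tabular}
\caption{\small Bases of the exponential upper bounds. The bounds for straight edges hold up to a constant factor. For straight-edge spanning trees, the earlier base is $88.77$ \cite{MSTW}.}\label{tab}
\end{table}

We give every edge a weight and study the total weight of the crossing-free subgraphs. Planarity controls this sum when the weight is large, because a typical subgraph is then dense. Spanning cycles are sparse, and to count them we need the sum at a small weight. The central step of the paper, Lemma~\ref{le:lower}, passes from the first regime to the second.

The idea of deleting a vertex and counting the edges that it could receive comes from Sharir and Sheffer \cite{SS13}, and Lemma~\ref{le:delete}(ii) is a weighted form of their argument. Ma, Sheffer, Ta\c{s}k\i n, and Wu \cite{MSTW} recently used a weighted sum over straight-edge plane graphs, which they bound by counting matchings. Controlling such a sum through its logarithmic derivative is in the spirit of the occupancy method of Davies, Jenssen, Perkins, and Roberts \cite{DJPR17}.

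We do not expect our constants to be tight. Also, our bounds are absolute. They do not settle the conjecture of \cite{SSW13} that every large point set has fewer crossing-free spanning cycles than triangulations.

Section~\ref{sec:pre} introduces the weighted count and shows how to lower the weight. Section~\ref{sec:first} proves the bound $53.4^N$. Section~\ref{sec:match} treats perfect matchings and forests. Section~\ref{sec:imp} obtains the improved bounds for star-simple drawings and for straight edges.

\section{Preliminaries}\label{sec:pre}

A subgraph of $D$ always contains all the vertices. We identify it with its set of edges, so $|G|$ is the number of edges of $G$. The drawing $D-v$ is obtained by deleting the vertex $v$ and its edges. A class of drawings is \emph{hereditary} if it is closed under this operation.

\subsection{Clean subgraphs}

Two edges are \emph{independent} if they have no common endpoint. We call a subgraph \emph{clean} if no two of its independent edges cross. Every crossing-free subgraph is clean, and in a star-simple drawing the two notions coincide.

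The Hanani--Tutte theorem \cite{Han34,Tut70} states that a graph is planar if it has a drawing in which every two independent edges cross an even number of times. Hence a clean subgraph has at most $3N$ edges, and at most $2N$ edges if it is bipartite.

\subsection{A random clean subgraph}

For a parameter $t>0$, put
\[ z=e^t-1,\qquad q=e^{-t},\qquad p=1-q=zq, \]
and define
\[ Z_D(t)=\sum_{G\text{ clean}} z^{|G|}. \]
Thus $Z_D(\ln2)$ is the number of clean subgraphs. From now on, $G$ denotes a random clean subgraph, chosen with probability $z^{|G|}/Z_D(t)$.

For a vertex $v$, let $G_v$ be obtained from $G$ by removing the edges at $v$. An edge $e$ of $D$ incident to $v$ is \emph{available at $v$} if $G_v\cup\{e\}$ is clean. Let $a(v)$ be the number of edges available at $v$. This random variable depends only on $G_v$.

\begin{lemma}\label{le:star}
Let $X$ be a set of edges incident to $v$. Conditioned on $G\setminus X$, the set $G\cap X$ is obtained by picking each edge of $X$ that is available at $v$ independently with probability $p$.
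\end{lemma}
\begin{proof}
No two edges at $v$ are independent. Hence, for $Y\subseteq X$, the graph $(G\setminus X)\cup Y$ is clean if and only if every edge of $Y$ is available at $v$. The conditional probability of such a set $Y$ is proportional to $z^{|Y|}$, and $z/(1+z)=p$.
\end{proof}

\begin{lemma}\label{le:delete}
For every drawing $D$ and every $t>0$,
\begin{itemize}
\item[(i)] $\displaystyle \sum_v \E\,a(v)=\frac{2\,\E|G|}{p}=2\,\frac{d}{dt}\ln Z_D(t)$;
\item[(ii)] $\ln Z_D(t)\le \ln Z_{D-v}(t)+t\,\E\,a(v)$ for every vertex $v$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{le:star}, the expected degree of $v$ is $p\,\E\,a(v)$. Summing over $v$ gives the first equality in (i). The second follows from $\frac{d}{dt}z^m=mz^m/p$.

For (ii), we compute in two ways the probability that $v$ is isolated, and apply Jensen's inequality:
\[ \frac{Z_{D-v}(t)}{Z_D(t)}=\E\,q^{a(v)}\ge e^{-t\,\E\,a(v)}. \qedhere \]
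\end{proof}

\subsection{Lowering the weight}

Lemma~\ref{le:delete} says that if $\ln Z_D$ is large compared with the values $\ln Z_{D-v}$, then it grows quickly with $t$. So a drawing that minimally violates a bound at a small weight also violates it at all larger weights. The following lemma makes this precise.

\begin{lemma}\label{le:lower}
Let $\mathcal D$ be a hereditary class of drawings, and let $A,t_1>0$ and $c\ge0$. If the inequality
\begin{equation}\label{eq:sqrt}
\ln Z_D(t)\le AN\sqrt t+c
\end{equation}
holds for all $D\in\mathcal D$ when $t=t_1$, then it holds for all $D\in\mathcal D$ and all $0<t\le t_1$.
\end{lemma}
\begin{proof}
We use induction on $N$. For $N=0$ we have $Z_D=1$. Let $N\ge1$ and $0<t\le t_1$. Average Lemma~\ref{le:delete}(ii) over the $N$ vertices. By the induction hypothesis and Lemma~\ref{le:delete}(i),
\[ \ln Z_D(t)\le A(N-1)\sqrt t+c+\frac{2t}{N}\cdot\frac{d}{dt}\ln Z_D(t). \]
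In terms of $u(t)=\ln Z_D(t)-AN\sqrt t-c$, this reads
\[ u(t)\le -A\sqrt t+\frac{2t}{N}\left(u'(t)+\frac{AN}{2\sqrt t}\right)=\frac{2t}{N}\,u'(t). \]
Therefore $t^{-N/2}u(t)$ is nondecreasing on $(0,t_1]$. Since $u(t_1)\le0$, we get $u(t)\le0$ on the whole interval.
\end{proof}

\begin{corollary}\label{co:anchor}
Let $\mathcal D$ be a hereditary class. Suppose that, at $t=t_1$, every $D\in\mathcal D$ satisfies $\sum_v\E\,a(v)\le JN$. Then \eqref{eq:sqrt} holds for all $D\in\mathcal D$ and all $0<t\le t_1$, with $A=J\sqrt{t_1}$ and $c=0$.
\end{corollary}
\begin{proof}
Every nonempty $D\in\mathcal D$ has a vertex with $\E\,a(v)\le J$ at $t=t_1$. Deleting such vertices one at a time and applying Lemma~\ref{le:delete}(ii), we get $\ln Z_D(t_1)\le Jt_1N=AN\sqrt{t_1}$. Now apply Lemma~\ref{le:lower}.
\end{proof}

For $A\ge5$ and $K\ge1$, we say that a drawing $D$ is \emph{$(A,K)$-tame} if
\[ Z_D(t)\le K\,e^{AN\sqrt t}\qquad\text{for all } 0<t\le 1/4. \]
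This is the only information about $Z_D$ that we need for cycles, matchings, and forests.

\section{A first bound}\label{sec:first}

A spanning path has weight $z^{N-1}$, so there are at most $Z_D(t)/z^{N-1}$ clean spanning paths. The next lemma saves roughly a factor of $e$ per vertex, by showing that the random graph $G$ is unlikely to have the degrees of a path.

\begin{lemma}\label{le:walk}
Let $s$ be a vertex of $D$, and let $h$ be the number of clean spanning paths that have $s$ as an endpoint. Then $h\le Z_D(t)/(et)^{N-1}$ for every $t>0$. If $D$ is $(A,K)$-tame, then $h\le K(eA^2/4)^N$.
\end{lemma}
\begin{proof}
We walk in $G$, starting at $v_1=s$. Suppose that we have visited $v_1,\dots,v_i$, and let $X$ be the set of edges of $D$ from $v_i$ to unvisited vertices. If $G$ contains exactly one edge of $X$, we follow it to a vertex $v_{i+1}$. Otherwise we stop.

The event that the walk begins with a given sequence $v_1,\dots,v_i$ depends only on edges incident to $v_1,\dots,v_{i-1}$, and none of these edges is in $X$. Condition on this event and on $G\setminus X$, and let $k$ be the number of edges of $X$ that are available at $v_i$. By Lemma~\ref{le:star}, the walk continues with probability
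\[ kpq^{k-1}=z\,ke^{-kt}\le\frac{z}{et}. \]
Hence the walk makes $N-1$ steps with probability at most $(z/(et))^{N-1}$. It does make $N-1$ steps whenever $G$ is one of the $h$ paths, and this event has probability $hz^{N-1}/Z_D(t)$. The first claim follows.

For the second claim take $t=4/A^2$. Since $A^2>4e$, we get
\[ h\le Ke^{2N}\left(\frac{A^2}{4e}\right)^{N-1}\le K\left(\frac{eA^2}{4}\right)^N. \qedhere \]
\end{proof}

Removing an edge at $s$ from a crossing-free spanning cycle leaves a clean spanning path that determines the cycle. Thus $\scy(D)\le h$.

\begin{lemma}\label{le:bip}
Every drawing of a bipartite graph is $(6.268,1)$-tame.
\end{lemma}
\begin{proof}
These drawings form a hereditary class. Take $t_1=\ln(7/2)$, so that $p=5/7$. Since $|G|\le2N$, Lemma~\ref{le:delete}(i) gives $\sum_v\E\,a(v)\le 28N/5$. Apply Corollary~\ref{co:anchor}, noting that $\frac{28}{5}\sqrt{\ln(7/2)}<6.268$.
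\end{proof}

\begin{theorem}\label{th:first}
Every drawing $D$ with $N\ge3$ vertices satisfies $\scy(D)<53.4^N$.
\end{theorem}
\begin{proof}
For each of the $2^N$ red-blue colorings $\chi$ of the vertices, let $D_\chi$ consist of the vertices of $D$ and its bichromatic edges. Every spanning path of $D$ lies in some $D_\chi$. By Lemmas~\ref{le:walk} and~\ref{le:bip},
\[ \scy(D)\le 2^N\left(\frac{e\cdot6.268^2}{4}\right)^N<53.4^N. \qedhere \]
\end{proof}

\paragraph{Remark.} For the class of all drawings, the proof of Lemma~\ref{le:bip} with $|G|\le3N$ gives \eqref{eq:sqrt} with $A=9.402$ and $c=0$, for all $t\le\ln(7/2)$. Taking $t=\ln2$, we obtain $\pg(D)<2510^N$.

\section{Perfect matchings and forests}\label{sec:match}

The argument of Lemma~\ref{le:walk} would use only one endpoint of each edge of a matching. To gain from both endpoints, we bound the probability that an edge forms a whole connected component of $G$.

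\begin{lemma}\label{le:edge}
Let $0<t\le1/25$. Every nonempty drawing has a vertex $v$ such that, with probability at most $0.207\,z/t$, the component of $v$ in $G$ is a single edge.
\end{lemma}
\begin{proof}
Let $\pi(v)$ denote this probability. Write $a=a(v)$, and let $b=b(v)\le a$ be the number of edges available at $v$ whose other endpoint is isolated in $G_v$. Conditioned on $G_v$, Lemma~\ref{le:star} shows that
\begin{itemize}
\item the component of $v$ is a single edge with probability $bpq^{a-1}=zbq^a$;
\item the degree of $v$ is $1$ with probability $zaq^a$;
\item the expected number of neighbors of $v$ that have degree $1$ is $pb=zqb$.
\end{itemize}
A vertex of degree $1$ is the neighbor of exactly one vertex. So the last two quantities have the same expected sum over all $v$, and therefore
\[ \sum_v\pi(v)=z\sum_v\E\,f\big(a(v),b(v)\big),\qquad\text{where } f(a,b)=bq^a+0.56\,(aq^a-qb). \]
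It suffices to show that $f(a,b)\le0.207/t$ for $0\le b\le a$. As $f$ is affine in $b$, we check only the two extreme cases.

For $b=0$ we have $f=0.56\,ae^{-at}\le0.56/(et)<0.207/t$. For $b=a$, put $x=at$. Since $q\ge0.96$, we have $f\le g(x)/t$, where
\[ g(x)=x\,(1.56\,e^{-x}-0.5376). \]
The function $g$ is negative for $x\ge2$ and concave on $[0,2]$. Moreover, $g(0.456)<0.2058$ and $|g'(0.456)|<0.0005$. Hence $g(x)<0.207$ for all $x\ge0$.
\end{proof}

\begin{lemma}\label{le:pmcf}
If $D$ is $(A,K)$-tame, then $\pmt(D)\le K(1.237A)^N$, and the number of clean forests of $D$ is at most $K\left(\frac14A^2e^{2-2/A^2}\right)^N$.
\end{lemma}
\begin{proof}
We claim that every drawing with an even number $N$ of vertices satisfies
\begin{equation}\label{eq:pm}
\pmt(D)\le Z_D(t)\,(0.207/t)^{N/2}\qquad\text{for } 0<t\le1/25.
\end{equation}
This is clear for $N=0$. For $N\ge2$, take the vertex $v$ of Lemma~\ref{le:edge}. For an edge $e$ at $v$, let $D_e$ be obtained from $D$ by deleting both endpoints of $e$ and all the edges that cross $e$. The clean subgraphs of $D$ that have $e$ as a component correspond to the clean subgraphs of $D_e$. Thus Lemma~\ref{le:edge} states that
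\[ \sum_e z\,Z_{D_e}(t)\le\frac{0.207\,z}{t}\,Z_D(t). \]
Since $\pmt(D)=\sum_e\pmt(D_e)$, inequality \eqref{eq:pm} follows by induction. With $t=1/A^2$ it gives $\pmt(D)\le K\big(e\sqrt{0.207}\,A\big)^N$, and $e\sqrt{0.207}<1.237$.

For forests take $t=4/A^2$. Then $te^{t/2}\le z<1$, so every clean forest contributes at least $(te^{t/2})^N$ to $Z_D(t)\le Ke^{2N}$.
\end{proof}

\begin{theorem}
Every nonempty drawing $D$ satisfies $\pmt(D)<11^N$ and $\cf(D)<138^N$.
\end{theorem}
\begin{proof}
Apply Lemmas~\ref{le:bip} and~\ref{le:pmcf} to the $2^N$ drawings $D_\chi$ from the proof of Theorem~\ref{th:first}. A perfect matching lies in exactly $2^{N/2}$ of them, so $\pmt(D)\le(\sqrt2\cdot1.237\cdot6.268)^N<11^N$. A forest lies in at least one of them, and each has fewer than $69^N$ clean forests.
\end{proof}

\section{An improved bound}\label{sec:imp}

So far, planarity was used only to bound the number of edges of $G$. In a star-simple drawing, $G$ is itself a plane graph, and we can examine its faces. The bound $|G|\le3N$ is nearly attained only if almost all faces are triangles. However, an available edge that is missing from $G$ is a witness to a larger face, and many available edges are missing.

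In Subsection~\ref{ss:euler} we distribute Euler's formula among the vertices. In Subsection~\ref{ss:avg} we average the share of one vertex over its available edges. In Subsection~\ref{ss:int} we derive the remaining entries of Table~\ref{tab}.

\subsection{Euler's formula, vertex by vertex}\label{ss:euler}

Let $H$ be a plane graph with $N\ge1$ vertices, not necessarily connected. For a face $F$, let $k(F)\ge1$ be the number of distinct vertices on its boundary, including the isolated vertices that it surrounds. The edges at a vertex of degree $d\ge1$ form $d$ \emph{corners}, and each corner $\gamma$ lies in a face $F_\gamma$. We use the following version of the standard combinatorial curvature:
\[
\kappa(v)=\begin{cases}
\displaystyle 1-\frac d2+\sum_{\gamma\text{ at }v}\frac1{k(F_\gamma)}, & \text{if $v$ has degree $d\ge1$},\\[4mm]
\displaystyle \frac1{k(F)}, & \text{if $v$ is isolated and surrounded by the face $F$}.
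\end{cases}
\]

\begin{lemma}\label{le:euler}
$\sum_v\kappa(v)\ge1$.
\end{lemma}
\begin{proof}
Suppose that $H$ has $\varphi$ faces and $C$ components, $N_0$ of which are isolated vertices. Every vertex on the boundary of a face $F$ contributes the term $1/k(F)$ at least once, so all these terms sum to at least $\varphi$. By Euler's formula,
\[ \sum_v\kappa(v)\ge(N-N_0)-|H|+\varphi=1+C-N_0\ge1. \qedhere \]
\end{proof}

\subsection{Averaging over the available edges}\label{ss:avg}

For $0<p\le1/2$ and $q=1-p$, define
\[ \beta(p)=\frac p2-\sum_{g\ge1}\frac{p^2q^{g-1}}{g+2}=\frac p2-\frac{p^2}{q^3}\left(\ln\frac1p-q-\frac{q^2}2\right). \]
The sum is at most $p/3$, so $\beta(p)>0$.

\begin{lemma}\label{le:curv}
If $D$ is star-simple and $p\le1/2$, then $\sum_v\E\,a(v)\le N/\beta(p)$.
\end{lemma}
\begin{proof}
We define $\kappa$ with respect to the plane graph $G$, and show that every vertex $v$ satisfies
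\begin{equation}\label{eq:local}
\E\big[\kappa(v)\mid G_v\big]\le1-\beta(p)\,a(v).
\end{equation}
Taking expectations and summing over $v$ then proves the lemma, by Lemma~\ref{le:euler}.

Fix $G_v$ and write $a=a(v)$. If $a=0$, then $v$ is isolated and $\kappa(v)\le1$. So assume that $a\ge1$. Since $D$ is star-simple, $G_v$ together with all the edges available at $v$ is a plane graph. Let $e_0,\dots,e_{a-1}$ be these edges in clockwise order around $v$, with indices taken modulo $a$. Let $u_i$ be the other endpoint of $e_i$. The vertices $u_0,\dots,u_{a-1}$ are distinct, because the underlying graph is simple.

If $e_i\notin G$, then the interior of $e_i$ is disjoint from $G$. It therefore lies in a single face of $G$, namely the one into which $e_i$ leaves $v$, and $u_i$ is on the boundary of that face. This gives two lower bounds on face sizes.
\begin{itemize}
\item Suppose that $v$ has degree at least $2$. Then each corner at $v$ runs from an edge $e_i\in G$ to the next edge $e_{i+g}\in G$, where $1\le g\le a-1$. Its face has the $g+2$ distinct vertices $v,u_i,\dots,u_{i+g}$ on its boundary. By Lemma~\ref{le:star}, the corner with a given pair $(i,g)$ occurs with probability $p^2q^{g-1}$.
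\item Suppose that $v$ has degree $0$ or $1$, which happens with probability $q^a+apq^{a-1}$. Then the unique face at $v$ has the $a+1$ vertices $v,u_0,\dots,u_{a-1}$ on its boundary.
\end{itemize}
The term $1-d/2$ appears in $\kappa(v)$ only when $d\ge1$, so its expected contribution is $1-q^a-pa/2$. Altogether,
\begin{align*}
\E\big[\kappa(v)\mid G_v\big]
&\le 1-q^a-\frac{pa}2+a\sum_{g=1}^{a-1}\frac{p^2q^{g-1}}{g+2}+\frac{q^a+apq^{a-1}}{a+1}\\
&\le 1-\beta(p)\,a+\frac{aq^{a-1}(p-q)}{a+1}.
\end{align*}
Since $p\le q$, this proves \eqref{eq:local}.
\end{proof}

\subsection{Combining the bounds}\label{ss:int}

The following theorem completes the proof of Theorem~\ref{th:main}.

\begin{theorem}\label{th:imp}
Every star-simple drawing $D$ with $N\ge3$ vertices satisfies
\[ \scy(D)<35.4^N,\qquad \pmt(D)<8.93^N,\qquad \cf(D)<92.6^N,\qquad \pg(D)<445^N. \]
\end{theorem}
\begin{proof}
Star-simple drawings form a hereditary class. Take $t_1=\ln(8/5)$, so that $p=3/8$ and $\beta(p)>0.09504$. We have $\sqrt{t_1}/\beta(p)<7.214$. By Lemma~\ref{le:curv} and Corollary~\ref{co:anchor}, every star-simple drawing is $(7.214,1)$-tame. Lemma~\ref{le:walk} now gives
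\[ \scy(D)\le\left(\frac{e\cdot7.214^2}{4}\right)^N<35.4^N, \]
and Lemma~\ref{le:pmcf} gives the bounds on $\pmt(D)$ and $\cf(D)$.

For the last bound take $t=t_1=\ln2$, so that $p=1/2$ and $1/\beta(p)<8.795$. Corollary~\ref{co:anchor} gives $\pg(D)=Z_D(\ln2)\le2^{8.795N}<445^N$.
\end{proof}

Lemma~\ref{le:lower} can also start from any known bound on the total number of crossing-free subgraphs.

\begin{theorem}\label{th:transfer}
Let $\mathcal D$ be a hereditary class of star-simple drawings in which $\pg(D)\le KC^N$, where $K\ge1$ and $C\ge65$. Then every $D\in\mathcal D$ is $(A,K)$-tame with $A=\ln C/\sqrt{\ln2}$. In particular,
\[ \scy(D)\le K\,(0.981\ln^2C)^N. \]
\end{theorem}
\begin{proof}
The assumption is \eqref{eq:sqrt} with $t=\ln2$ and $c=\ln K$, and $C\ge65$ ensures that $A\ge5$. Apply Lemmas~\ref{le:lower} and~\ref{le:walk}, noting that $e/(4\ln2)<0.981$.
\end{proof}

Gabrielsson, Sheffer, and Sober\'on \cite[Theorem 1.1]{GSS} proved that every set of $N$ points in the plane has $O(162.23^N)$ crossing-free straight-edge graphs. The straight-edge drawings of complete graphs on point sets with no three points collinear form a hereditary class, so Theorem~\ref{th:transfer} applies to them with $A<6.113$. A small perturbation removes collinear triples and keeps every crossing-free graph crossing-free. Lemmas~\ref{le:walk} and~\ref{le:pmcf} therefore give the following.

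\begin{corollary}
Every set of $N$ points in the plane has $O(25.4^N)$ crossing-free straight-edge spanning cycles, $O(7.57^N)$ such perfect matchings, and $O(65.5^N)$ such forests.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{ACNS82} M.~Ajtai, V.~Chv\'atal, M.~M.~Newborn, and E.~Szemer\'edi, Crossing-free subgraphs, \emph{Annals Discrete Math.} 12 (1982), 9--12.

\bibitem{BKKSS07} K.~Buchin, C.~Knauer, K.~Kriegel, A.~Schulz, and R.~Seidel, On the number of cycles in planar graphs, \emph{Proc. 13th COCOON} (2007), 97--107.

\bibitem{Han34} Ch.~Chojnacki (H.~Hanani), \"Uber wesentlich unpl\"attbare Kurven im dreidimensionalen Raume, \emph{Fund. Math.} 23 (1934), 135--142.

\bibitem{DJPR17} E.~Davies, M.~Jenssen, W.~Perkins, and B.~Roberts, Independent sets, matchings, and occupancy fractions, \emph{J. London Math. Soc.} 96 (2017), 47--66.

\bibitem{DSST13} A.~Dumitrescu, A.~Schulz, A.~Sheffer, and Cs.~D.~T\'oth, Bounds on the maximum multiplicity of some common geometric graphs, \emph{SIAM J. Discrete Math.} 27 (2013), 802--826.

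\bibitem{GSS} R.~Gabrielsson, A.~Sheffer, and P.~Sober\'on, Constrained Delaunay charging schemes for plane graphs, arXiv:2612.43708.

\bibitem{GNT00} A.~Garc\'ia, M.~Noy, and J.~Tejel, Lower bounds on the number of crossing-free subgraphs of $K_N$, \emph{Comput. Geom.} 16 (2000), 211--221.

\bibitem{Hay87} R.~B.~Hayward, A lower bound for the optimal crossing-free Hamiltonian cycle problem, \emph{Discrete Comput. Geom.} 2 (1987), 327--343.

\bibitem{MSTW} Z.~Ma, A.~Sheffer, O.~S.~Ta\c{s}k\i n, and Y.~Wu, Plane spanning trees via constrained Delaunay triangulations, arXiv:2612.46888.

\bibitem{NM80} M.~Newborn and W.~O.~J.~Moser, Optimal crossing-free Hamiltonian circuit drawings of $K_n$, \emph{J. Combin. Theory Ser. B} 29 (1980), 13--26.

\bibitem{SS13} M.~Sharir and A.~Sheffer, Counting plane graphs: Cross-graph charging schemes, \emph{Combin. Probab. Comput.} 22 (2013), 935--954.

\bibitem{SSW13} M.~Sharir, A.~Sheffer, and E.~Welzl, Counting plane graphs: Perfect matchings, spanning cycles, and Kasteleyn's technique, \emph{J. Combin. Theory Ser. A} 120 (2013), 777--794.

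\bibitem{SW06} M.~Sharir and E.~Welzl, On the number of crossing-free matchings, cycles, and partitions, \emph{SIAM J. Comput.} 36 (2006), 695--720.

\bibitem{Tut70} W.~T.~Tutte, Toward a theory of crossing numbers, \emph{J. Combin. Theory} 8 (1970), 45--53.

\end{thebibliography}

\end{document}
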